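\documentclass[english,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Td}{\mathbb{T}^d}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{Delay and quasi-periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A periodic solution of a delay system reappears at larger delays, and the number of its coexisting copies grows linearly with the delay $\tau$. We extend this law to invariant tori of any dimension $d$ in systems without symmetry. Suppose that an analytic system has, at one value of the delay, an attracting Diophantine $d$-torus whose pseudo-continuous spectrum is stable and nondegenerate. We prove that the system then has at least $c\tau^{d}$ disjoint, exponentially attracting invariant $d$-tori for every sufficiently large $\tau$. The coefficient $c$ is the volume of a set of frequencies divided by $(2\pi)^d$. The conclusion holds in a neighborhood of the given system that does not shrink as $\tau$ grows. It applies to coupled Stuart-Landau oscillators, and to any attracting analytic Diophantine torus of an ordinary differential equation under a suitable weak delayed feedback.
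\end{abstract}
\maketitle

\section{Introduction}

Long feedback loops in lasers, neural circuits and control systems often support many coexisting oscillations. The basic model is
\begin{equation}
x'(t)=f(x(t),x(t-\tau)),\qquad x\in\mathbb{R}^n,\label{dde}
\end{equation}
and a basic question is how the number of its attractors depends on $\tau$.

Yanchuk and Perlikowski \cite{YP} found a general mechanism for periodic solutions. A branch with periods between $T_{\min}$ and $T_{\max}$ reappears at larger delays, and about $\tau(1/T_{\min}-1/T_{\max})$ of its copies overlap. Their stability is governed by a strongly unstable and a pseudo-continuous spectrum. Sieber, Wolfrum, Lichtner and Yanchuk \cite{SWLY} proved the corresponding stability criterion, which gives linearly many stable periodic orbits. The work closest to the present paper is that of Yanchuk and Sieber \cite{YS}. They showed that in systems with $S^1$ symmetry the number of modulated waves grows as $\tau^2$. These two-frequency solutions are periodic in a rotating frame, so the periodic theory applies to them. A different source of multistability, with unbounded amplitudes, occurs in delayed Duffing oscillators \cite{Fiedler}.

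Without symmetry there are two obstacles. First, tori are subject to resonances and small divisors. KAM methods for delay equations \cite{LL,HY,CCL} handle these at a fixed or small delay. Second, attraction at large delay is very weak: already for periodic orbits its rate is at most of order $\tau^{-3}$ \cite{SWLY}. The persistence theory of normally hyperbolic manifolds \cite{Fenichel,BLZ} therefore allows only perturbations that vanish as $\tau\to\infty$.

This paper shows that one stable $d$-torus nevertheless generates at least $c\tau^d$ attracting tori. No symmetry and no small parameter in $f$ are required. The main step is an inversion of the linearized equation that is uniform in the delay. It combines an expansion of the neutral modes, as in the theory of modulated wave trains \cite{DSSS}, with a localization in Fourier space modeled on the IMS formula \cite{CFKS}. We also use Newton's method with approximate right inverses \cite{Zehnder}, the evolution semigroup approach \cite{CL}, Datko's argument \cite{Datko} and the graph transform \cite{Fenichel}.

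Section \ref{sec:result} states the result and illustrates it with Stuart-Landau oscillators. Section \ref{sec:lin} inverts the linearization. Section \ref{sec:newton} constructs and counts approximate tori, and Section \ref{sec:stab} turns them into attracting invariant tori. Section \ref{sec:weak} treats weak delayed feedback.

\section{Reappearance of invariant tori}\label{sec:result}

\subsection{Quasi-periodic solutions}

Let $\Td=(\mathbb{R}/2\pi\mathbb{Z})^d$, and let $\langle\cdot\rangle$ be the average over $\Td$. Write $D_\omega=\omega\cdot\partial_\theta$ and $(T_\psi X)(\theta)=X(\theta-\psi)$. We use the $\ell^1$ norm for $k\in\mathbb{Z}^d$ and the maximum norm for $\omega$ and $\psi$. The functions $x(t)=X(\theta+\omega t)$ solve (\ref{dde}) if
\begin{gather}
E:=D_\omega X-f(X,T_\psi X)=0,\label{hull}\\
\psi=\tau\omega-2\pi\nu\quad\text{for some }\nu\in\mathbb{Z}^d.\label{lock}
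\end{gather}
The delay enters only through (\ref{lock}). For $d=1$, a solution of (\ref{hull}) satisfies (\ref{lock}) for infinitely many delays. For $d\ge2$ and rationally independent frequencies, it does so for at most one delay. We therefore look for a slightly different torus for each $\nu$, keeping $\psi$ close to a fixed value $\psi_0$. The frequencies are then close to the lattice $(2\pi\mathbb{Z}^d+\psi_0)/\tau$, which suggests the exponent $d$.

Our starting point is a real analytic reference system $f_0$, a delay $\tau_0\ge0$, and a real analytic solution $(X_0,\omega_0,\psi_0)$ of (\ref{hull}) with $\psi_0=\tau_0\omega_0$. We assume:

\medskip\noindent\textbf{(H0)} $|k\cdot\omega_0|\ge c_0|k|^{-\sigma_0}$ for all $k\ne0$, with some $c_0>0$, $\sigma_0\ge0$. Moreover, $T_aX_0\ne X_0$ for all $a\in\Td\setminus\{0\}$.

\subsection{Pseudo-continuous spectrum of a torus}

Let $U=\partial_\theta X$, an $n\times d$ matrix. Let $A$ and $B$ be the derivatives of $f$ with respect to its first and second argument at $(X,T_\psi X)$. Put
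\[
M=BT_\psi,\qquad L=D_\omega-A-M,\qquad L(\lambda,z)=D_\omega+\lambda-A-zM.
\]
These operators act in $L^2(\Td,\mathbb{C}^n)$ with domain $\mathcal D=\{y\in L^2:D_\omega y\in L^2\}$. In this subsection they are evaluated at the reference solution.

A perturbation $e^{\lambda t}y(\theta+\omega t)$ at delay $\tau$ obeys $L(\lambda,e^{-\lambda\tau})y=0$. In analogy with \cite{YP}, the strongly unstable spectrum consists of the $\lambda$ with $\Real\lambda>0$ for which $L(\lambda,0)$ is not invertible. The pseudo-continuous spectrum consists of the real pairs $(\xi,\gamma)$ for which $L(i\xi,e^{-\gamma-i\varphi})$ is not invertible for some $\varphi$. Shifts along the torus are responsible for the points $(\lambda,z)=(i\xi,e^{-i\xi\tau_0})$, which we call \emph{neutral}. The next assumption says that the rest of the spectrum is stable.

\medskip\noindent\textbf{(H1)} $L(\lambda,0)$ is invertible for $\Real\lambda\ge0$. The operator $L(i\xi,z)$ is invertible for all real $\xi$ and $|z|\le1$, except at the neutral points.

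\medskip\noindent\textbf{(H2)} The torus is linearly attracting at the delay $\tau_0$. That is, every solution of $y'=A(\theta+\omega_0t)y+B(\theta+\omega_0t)y(t-\tau_0)$ satisfies
\[
|y(t)-U(\theta+\omega_0t)u|\le Ce^{-ct}\sup_{[-\tau_0,0]}|y|,\qquad t\ge0,
\]
for some constant vector $u$, with $C,c>0$ independent of $y$ and $\theta$.

\medskip
The last assumption describes the spectrum near the neutral points.

\medskip\noindent\textbf{(H3)} There are real analytic $n\times d$ matrices $\Phi_1,\Phi_2$ and constant real $d\times d$ matrices $\Lambda_1,\Lambda_2$ such that
\begin{equation}
\begin{aligned}
E_1&:=L\Phi_1+MU-U\Lambda_1=0,\\
E_2&:=L\Phi_2+M\Phi_1-\Phi_1\Lambda_1-U\Lambda_2=0.
\end{aligned}\label{cell}
\end{equation}
The eigenvalues $a_j$ of $\Lambda_1$ are simple and positive. The diagonal entries $b_j$ of $\Lambda_2$ in the eigenbasis of $\Lambda_1$ satisfy $b_j<a_j/2$.

\medskip
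Section \ref{sec:cell} shows that (\ref{cell}) is always solvable if $\tau_0=0$, and is solvable for $\tau_0>0$ unless a certain determinant vanishes. Identity (\ref{LJ}) below shows that, up to third order in $1-z$, the neutral modes are described by the matrix $P(\lambda,1-z)$, where
\[
P(s,\zeta)=s\,\Id+\Lambda_1\zeta+\Lambda_2\zeta^2 .
\]
The small roots of $\det P(i\xi,1-e^{-\gamma-i\varphi})=0$ satisfy $\gamma_j(\xi)=-(a_j/2-b_j)a_j^{-3}\xi^2+O(\xi^3)$. Thus (H3) asks for $d$ separate critical curves that touch $\gamma=0$ quadratically from the stable side. For $d=1$ the assumptions correspond to the stability conditions of \cite{SWLY} with a quadratic tangency.

\subsection{Multistability}

Put $\sigma=\sigma_0+d+1$ and
\[
\mathcal C_r=\{\omega:\ |\omega-\omega_0|\le r,\ \ |k\cdot\omega|\ge\tfrac{c_0}{2}|k|^{-\sigma}\text{ for all }k\ne0\}.
\]
Fix a complex neighborhood $V$ of the set $\{(X_0(\theta),X_0(\theta-\psi_0))\}$ on which $f_0$ is holomorphic and bounded.

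\begin{theorem}\label{thm}
Assume (H0)--(H3). There are $r_0,\alpha,q,\tau_*>0$ with the following property. Let $0<r\le r_0$ and $\tau\ge\tau_*$. Let $f$ be holomorphic in $V$, real for real arguments, and such that $\sup_V|f-f_0|\le r_0$. Then (\ref{dde}) has at least
\begin{equation}
\operatorname{vol}(\mathcal C_r)\left(\frac{\tau}{2\pi}\right)^{d}\label{count}
\end{equation}
pairwise disjoint, Lipschitz embedded, invariant $d$-tori $\mathcal T_\nu$ in $C([-\tau,0],\mathbb{R}^n)$. Here $\operatorname{vol}(\mathcal C_r)/(2r)^d\to1$ as $r\to0$.

Each $\mathcal T_\nu$ is stable and attracts exponentially all solutions starting within distance $\tau^{-q}$ of it. It lies within $\exp(-\tau^\alpha)$ of the torus formed by the segments $X_\nu(\theta+\omega_\nu\,\cdot)$, $\theta\in\Td$, where $X_\nu$ is analytic and close to $X_0$, and $|\tau\omega_\nu-2\pi\nu-\psi_0|\le1$.
\end{theorem}

For $d=1$ and small $r$, the set $\mathcal C_r$ is a whole interval of frequencies. Then (\ref{count}) equals $\tau(1/T_{\min}-1/T_{\max})$, the law of \cite{YP}. For $d=2$ we obtain the quadratic growth of \cite{YS} without the symmetry.

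\subsection{Example: coupled Stuart-Landau oscillators with delay}

Consider, for $z=(z_1,\dots,z_d)\in\mathbb{C}^d$,
\begin{equation}
z_j'=(\alpha_j+i\beta_j)z_j-|z_j|^2z_j+\kappa_jz_j(t-\tau)+\varepsilon g_j(z(t),z(t-\tau)),\label{SL}
\end{equation}
with arbitrary real analytic couplings $g_j$. Let $(\beta_1,\dots,\beta_d)$ be Diophantine, let the $\kappa_j$ be positive and distinct, and let $R_j^2=\alpha_j+\kappa_j>0$.

Take $\varepsilon=0$ and $\tau_0=0$ as the reference. The torus $z_j=R_je^{i\theta_j}$ is a product of stable limit cycles, so (H0) and (H2) hold. In radial and angular components, $L(\lambda,z)$ is diagonal with entries
\[
D_\omega+\lambda+2R_j^2+\kappa_j(1-z),\qquad D_\omega+\lambda+\kappa_j(1-z).
\]
Since $\Real(1-z)>0$ for $|z|\le1$, $z\ne1$, condition (H1) holds. Condition (H3) holds with $\Lambda_1=\operatorname{diag}(\kappa_j)$ and $\Phi_1$, $\Phi_2$, $\Lambda_2$ equal to zero.

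Hence, for every small \emph{fixed} $\varepsilon$, system (\ref{SL}) has at least $c\tau^d$ attracting $d$-tori at all large delays. The coupling may break all the rotational symmetries.

\section{Linearization around approximate tori}\label{sec:lin}

From now on $C$ and $c$ are positive constants independent of $\tau$, $\nu$ and $f$. We consider real tuples
\[
\Xi=(X,\omega,\psi,\Phi_1,\Phi_2,\Lambda_1,\Lambda_2)
\]
close to the reference tuple, and define $U,A,B,M,L$ from $\Xi$ and $f$. The errors $E,E_1,E_2$ need not vanish.

We first record a consequence of (H0). For some fixed $t_1$,
\begin{equation}
\theta\mapsto X_0(\theta+\omega_0\,\cdot)\quad\text{is an embedding of }\Td\text{ into }L^2(-t_1,0).\label{emb}
\end{equation}
Indeed, normalize the $L^2$ norm by the length of the interval and let $t_1\to\infty$. The Gram matrix of this map tends uniformly to $\langle U^TU\rangle$. The squared distance between the images of $\theta$ and $\theta'$ tends uniformly to $\langle|X_0-T_{\theta-\theta'}X_0|^2\rangle$. By (H0), the first limit is positive definite and the second is positive for $\theta\ne\theta'$. The second derivatives are bounded uniformly in $t_1$, so (\ref{emb}) follows. It persists, with uniform constants, for $(X,\omega)$ close to $(X_0,\omega_0)$.

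\subsection{Neutral modes}

Let $\Real\lambda\ge0$ and $|z|\le1$, and put $s=D_\omega+\lambda$, $\zeta=1-zT_\psi$. On the mode $e^{ik\cdot\theta}$ these operators are the numbers $\lambda+ik\cdot\omega$ and $1-ze^{-ik\cdot\psi}$, so
\begin{equation}
\Real s\ge0,\qquad|1-\zeta|\le1.\label{dom}
\end{equation}
Functions of $s$ and $\zeta$ are understood as Fourier multipliers. Coefficients depending on $\theta$ stand to their left.

For a matrix function $\Phi$ and a vector function $u$ we have the product rule
\begin{equation}
L(\lambda,z)(\Phi u)=(L\Phi)u+\Phi\,su+(M\Phi)\,\zeta u.\label{leib}
\end{equation}
Also, $LU=\partial_\theta E$. For $J=U+\Phi_1\zeta+\Phi_2\zeta^2$ these two facts give
\begin{equation}
L(\lambda,z)J=JP+(W_3+W_4\zeta)\zeta^3+\mathcal E,\label{LJ}
\end{equation}
where
\[
W_3=M\Phi_2-\Phi_1\Lambda_2-\Phi_2\Lambda_1,\quad W_4=-\Phi_2\Lambda_2,\quad \mathcal E=\partial_\theta E+E_1\zeta+E_2\zeta^2 .
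\]

\begin{lemma}\label{lem:P}
There is $r_1\in(0,1]$ such that, for $\Lambda_1,\Lambda_2$ near their reference values and all numbers $s,\zeta$ satisfying (\ref{dom}) and $0<|s|+|\zeta|\le r_1$,
\[
\|P(s,\zeta)^{-1}\|\le C(|s|^2+|\zeta|^2)^{-1}.
\]
If in addition $\zeta=1-e^{-s\tau}$ with $\tau\ge1$, then $\|P^{-1}\|\le C\tau/|s|$.
\end{lemma}

\emph{Proof.} The eigenvalues of $\Lambda_1$ remain real and simple. Hence $P$ is diagonalized by uniformly bounded transformations, with eigenvalues $p_j=s+a_j\zeta+b_j\zeta^2+O(\zeta^3)$. By (\ref{dom}), $\Real\zeta\ge|\zeta|^2/2$. Also $\Real\zeta^2=2(\Real\zeta)^2-|\zeta|^2$. Therefore
\[
\Real p_j\ge(a_j/2-b_j)|\zeta|^2-C|\zeta|^3\ge c|\zeta|^2 .
\]
Together with $|p_j|\ge|s|-C|\zeta|$, this gives the first bound.

Now let $\zeta=1-e^{-s\tau}$. If $\tau|s|$ is below a small constant, then $P=s(\Id+\tau\Lambda_1)+O(\tau^2|s|^2)$ and $\|P^{-1}\|\le C/(\tau|s|)$. Otherwise the first bound gives $\|P^{-1}\|\le C|s|^{-2}\le C\tau/|s|$. $\square$

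\medskip
Fix a continuous cutoff $\chi(s,\zeta)$ that equals $1$ for $|s|+|\zeta|\le r_1/2$ and $0$ for $|s|+|\zeta|\ge r_1$. By Lemma \ref{lem:P}, the symbol $\zeta^3\chi P^{-1}$ extends continuously by zero at the origin. It is then uniformly continuous in $(s,\zeta,\Lambda_1,\Lambda_2)$. This is the reason for expanding to second order in (\ref{cell}). Define
\[
\cA(\lambda,z)(v,w)=L(\lambda,z)v+J\chi w+(W_3+W_4\zeta)\zeta^3\chi P^{-1}w .
\]
This operator has no small divisors. Apart from the term $sv$, it is a finite sum of terms of the form
\begin{equation}
(\text{function of }\theta)\times(\text{bounded, uniformly continuous symbol}),\label{form}
\end{equation}
since $zM=B(1-\zeta)$. Whenever $\chi P^{-1}w$ is defined, (\ref{LJ}) gives
\begin{equation}
L(\lambda,z)\,(v+J\chi P^{-1}w)=\cA(\lambda,z)(v,w)+\mathcal E\chi P^{-1}w.\label{key}
\end{equation}

\subsection{A uniform right inverse}

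Put $|a|_\rho=\sum_k|\hat a_k|e^{\rho|k|}$ and $\|a\|_\rho^2=\sum_k|\hat a_k|^2e^{2\rho|k|}$. Then $\|ay\|_\rho\le|a|_\rho\|y\|_\rho$. We call $\Xi$ \emph{$(\rho,\varepsilon)$-admissible} if its components and the functions $U,A,B,W_3,W_4$ differ from their reference values by at most $\varepsilon$ in $|\cdot|_\rho$.

\begin{lemma}\label{lem:inv}
There are $\rho_0,\varepsilon_0,C>0$ with the following property. Let $0\le\rho\le\rho_0$, let $\Xi$ be $(\rho,\varepsilon_0)$-admissible, and let $\Real\lambda\ge0$, $|z|\le1$. Then $\cA(\lambda,z)$ has a linear right inverse $g\mapsto(v,w)$ with $v\in\mathcal D$ and $\|v\|_\rho+\|w\|_\rho\le C\|g\|_\rho$.
\end{lemma}

No arithmetic condition on $\omega$ or $\psi$ is needed here.

\emph{Proof.} In Steps 1 and 2, $\Xi$ is the reference tuple and $\rho=0$. We write $\cA_0$ for the corresponding operator.

\emph{Step 1: points that are not neutral.} Multiplication by $e^{ik\cdot\theta}$ conjugates the operators at $(\lambda,z)$ to those at $(\lambda+ik\cdot\omega_0,ze^{-ik\cdot\psi_0})$. Uniform $L^2$ bounds therefore need to be checked only for bounded $\operatorname{Im}\lambda$. For large $\Real\lambda$, the operator $L(\lambda,z)$ has an inverse of norm $O(1/\Real\lambda)$.

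By (H1), $\mathcal K(\lambda)=L(\lambda,0)^{-1}M$ is thus bounded and holomorphic for $\Real\lambda\ge0$. It tends to zero as $\Real\lambda\to\infty$, and its spectral radius is at most $1$ on the imaginary axis. The logarithm of the spectral radius of a holomorphic operator function is subharmonic \cite{Vesentini}. By the maximum principle, the spectral radius is less than $1$ for $\Real\lambda>0$. Hence $L(\lambda,z)=L(\lambda,0)(\Id-z\mathcal K(\lambda))$ is invertible, and $\cA_0(\lambda,z)$ is onto, at every point that is not neutral.

\emph{Step 2: neutral points.} Let $z=e^{-\lambda\tau_0}$, so that $\zeta=1-e^{-s\tau_0}$. The symbol $Q=\zeta/s$ is bounded and equals $\tau_0$ at $s=0$. Put $N=U+(MU)Q$. By (\ref{leib}), $Nw=L(\lambda,z)(Us^{-1}w)$ whenever $s^{-1}w$ is defined.

Let $Y(t,\theta)$ be the fundamental matrix of the equation in (H2). Then
\begin{equation}
Y(t,\theta)=U(\theta+\omega_0t)Z(\theta)+\tilde Y(t,\theta),\qquad|\tilde Y|\le Ce^{-ct}.\label{Z}
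\end{equation}
The $d\times n$ matrix $Z$ is continuous. Indeed, by (\ref{emb}) it is the uniform limit, as $t\to\infty$, of the least squares fits of $Y$ by $U$ on $[t-t_1,t]$.

For $\Real\lambda>0$, variation of constants shows that $L(\lambda,z)y=g$ has the solution
\[
y(\theta)=\int_0^\infty e^{-\lambda t}\,Y(t,\theta-\omega_0t)\,g(\theta-\omega_0t)\,dt=\big(Us^{-1}(Zg)+\mathcal V(\lambda)g\big)(\theta).
\]
Here $\mathcal V(\lambda)$ is the contribution of $\tilde Y$, and it is bounded and continuous on $\Real\lambda\ge0$. Consequently,
\begin{equation}
L(\lambda,z)\mathcal V(\lambda)g+N(Zg)=g.\label{res}
\end{equation}
Since $L$ is closed, this extends to $\Real\lambda=0$.

It remains to show that the range of $\cA_0$ contains that of $N$. Given $w$, put
\[
v=U\frac{1-\chi}{s}w-(\Phi_1+\Phi_2\zeta)Q\chi w,\qquad w'=(\Id+\Lambda_1Q+\Lambda_2\zeta Q)w .
\]
This defines a bounded map from $L^2$ to $\mathcal D\times L^2$. Suppose that $w$ is a trigonometric polynomial and $s\ne0$ on its modes. Then $w'=Ps^{-1}w$ and $v+J\chi P^{-1}w'=Us^{-1}w$, so (\ref{key}) gives $\cA_0(v,w')=Nw$. By continuity in $\lambda$ and in $w$, this identity holds at all neutral points and for all $w$. Thus $\cA_0$ is onto there as well.

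The operator $\cA_0(\lambda,z):\mathcal D\times L^2\to L^2$ is continuous in norm with respect to $(\lambda,z)$. A right inverse persists under small perturbations. Compactness and the reductions of Step 1 now give right inverses $\mathcal G_0(\lambda,z)$ whose $L^2$ norms are bounded uniformly for $\Real\lambda\ge0$, $|z|\le1$.

\emph{Step 3: nearby tuples.} For a large integer $R$, let $\eta(k)$ be the function $\max(R-|k|,0)$ normalized in $\ell^2(\mathbb{Z}^d)$. Let $\eta_m$, $m\in\mathbb{Z}^d$, be the Fourier multiplier $\eta(k-m)$. Then
\begin{equation}
\sum_m\eta_m(k)^2=1,\qquad\sum_m|\eta_m(k+l)-\eta_m(k)|^2\le C|l|^2/R^2.\label{part}
\end{equation}
Take $\rho_0\le1/R$, and smaller than a third of the width of analyticity of the reference functions. On the support of $\eta_m$ the weight $e^{\rho|k|}$ agrees with $e^{\rho|m|}$ up to a factor $e$. Put
\[
\lambda_m=\lambda+im\cdot(\omega-\omega_0),\qquad z_m=ze^{-im\cdot(\psi-\psi_0)},\qquad\cA_m=\cA_0(\lambda_m,z_m),
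\]
and define
\[
h_m=\mathcal G_0(\lambda_m,z_m)\eta_mg,\qquad\mathcal Gg=\sum_m\eta_mh_m .
\]
We have $\sum_me^{2\rho|m|}\|h_m\|_0^2\le C\|g\|_\rho^2$. The Cauchy-Schwarz inequality at each $k$ then gives $\|\mathcal Gg\|_\rho\le C\|g\|_\rho$. For trigonometric polynomials $g$,
\begin{equation}
\cA\mathcal Gg-g=\sum_m[\cA_m,\eta_m]h_m+\sum_m(\cA-\cA_m)\eta_mh_m .\label{patch}
\end{equation}

In the first sum, only the functions of $\theta$ in (\ref{form}) fail to commute with $\eta_m$. The harmonic $\hat a_le^{il\cdot\theta}$ of such a function sends the mode $k$ to $k+l$ with the factor $\hat a_l(\eta_m(k)-\eta_m(k+l))$. This factor vanishes unless $|k+l|\le|m|+R+|l|$. By (\ref{part}) and Cauchy-Schwarz, the total contribution of $a$ is at most
\[
CR^{-1}\sum_l|l||\hat a_l|e^{\rho|l|}\,\|g\|_\rho .
\]
Fix $R$ so large that the first sum in (\ref{patch}) is at most $\|g\|_\rho/4$.

In the second sum, the functions of $\theta$ in $\cA$ and $\cA_m$ do not depend on $m$ and differ by at most $\varepsilon_0$. On the support of $\eta_m$, the values of $s$ and of $\zeta$ in the two operators differ by at most $R\varepsilon_0$. By uniform continuity of the symbols, the second sum is at most $\|g\|_\rho/4$ once $\varepsilon_0$ is small.

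These bounds extend to all $g$ because $\cA$ is closed. The required right inverse is $\mathcal G(\cA\mathcal G)^{-1}$. $\square$

\subsection{Solvability of the equations in (H3)}\label{sec:cell}

This subsection is not needed for Theorem \ref{thm}, and it uses only (H0) and (H2). By (\ref{res}) at $\lambda=0$, the operator $(v,w)\mapsto Lv+Nw$ has a bounded right inverse in $L^2$. Step 3 applies to it with all $\lambda_m=0$ and $z_m=1$. So for analytic $g$ there are analytic $v,w$ with $Lv+Nw=g$. By (H0), the function $y=v+UD_{\omega_0}^{-1}(w-\langle w\rangle)$ is analytic, and
\[
Ly+(U+\tau_0MU)\langle w\rangle=g .
\]
If $\tau_0=0$, this solves both equations in (\ref{cell}).

If $\tau_0>0$, let $\beta_0$ be the matrix $\langle w\rangle$ obtained for $g=MU$. Modulo the range of $L$ on analytic functions, $U$ equals $(U+\tau_0MU)(\Id-\tau_0\beta_0)$. Hence (\ref{cell}) is solvable whenever $\det(\Id-\tau_0\beta_0)\ne0$.

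\section{Construction of the reappearing tori}\label{sec:newton}

\subsection{Counting the frequencies}

By (H0), the inequalities defining $\mathcal C_r$ hold on the whole cube $|\omega-\omega_0|\le r$ for $|k|\le K_r=(c_0/2r)^{1/(\sigma_0+1)}$. Each remaining $k$ removes a volume of at most $Cr^{d-1}|k|^{-\sigma-1}$. The total is at most $Cr^{d-1}K_r^{-\sigma_0-2}=o(r^d)$. Therefore $\operatorname{vol}(\mathcal C_r)/(2r)^d\to1$.

The cells
\[
\mathcal Q_\nu=\{\omega:|\tau\omega-2\pi\nu-\psi_0|\le\pi\},\qquad\nu\in\mathbb{Z}^d,
\]
cover $\mathbb{R}^d$, and each has volume $(2\pi/\tau)^d$. Call $\nu$ \emph{good} if $\mathcal Q_\nu$ meets $\mathcal C_r$. The number of good $\nu$ is at least (\ref{count}). If $\nu$ is good, every $\omega\in\mathcal Q_\nu$ satisfies
\begin{equation}
|k\cdot\omega|\ge\tfrac{c_0}{4}|k|^{-\sigma}\quad\text{for }0<|k|\le K:=(c_0\tau/8\pi)^{1/(\sigma+1)}.\label{dio}
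\end{equation}

\subsection{Newton iteration}

Put $\alpha=1/(3\sigma+3)$ and $e_\tau=\exp(-2\tau^\alpha)$.

\begin{lemma}\label{lem:newton}
Let $r_0$ be small and $\tau$ large. For every good $\nu$ there is a $(\rho_0/2,Cr_0)$-admissible tuple $\Xi_\nu$ that satisfies (\ref{lock}) exactly and whose errors $E,E_1,E_2$ are at most $e_\tau$ in $|\cdot|_{\rho_0/2}$.
\end{lemma}

\emph{Proof.} Decrease $\rho_0$ and $\varepsilon_0\le1$ so that, for admissible tuples, $(X,T_\psi X)$ maps the strip $|\operatorname{Im}\theta|\le\rho$ into a fixed compact subset of $V$. We require the same of the reference solution on the strip of width $2\rho_0$.

Suppose that $\Xi$ is $(\rho,\varepsilon_0)$-admissible, satisfies (\ref{lock}), and has errors at most $e$ in $|\cdot|_\rho$. Then $\omega\in\mathcal Q_\nu$, so (\ref{dio}) holds. We describe one step, in which $\rho$ decreases by $\delta$.

We write $a\lesssim b$ for $a\le C\delta^{-p}b$, where $p$ is a fixed exponent and $a$ is measured on a strip narrower by a fixed fraction of $\delta$. In this sense the norms $|\cdot|_\rho$, $\|\cdot\|_\rho$ and the supremum norm on the strip are equivalent, and differentiation is bounded. We assume that $e$ is below a suitable constant times a fixed power of $\delta$, so that Taylor's formula applies below. Put $e'=e+\exp(-c\delta K)$.

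\emph{The linear equation.} For real analytic $g$ we find a real function $y$ and a real vector $\beta$ with
\begin{equation}
|y|+|\beta|\lesssim|g|,\qquad|Ly+U\beta-g|\lesssim e'|g|.\label{solve}
\end{equation}
Let $\cA(0,1)(v,w)=g$, as in Lemma \ref{lem:inv}. Split $w=\beta+w_1+w_2$ into the modes $k=0$, $0<|k|\le K$ and $|k|>K$. Put $y=v+J\chi P^{-1}w_1$. By Lemma \ref{lem:P} and (\ref{dio}), $\|\chi P^{-1}\|\le C|k|^{2\sigma}$ on the modes of $w_1$. Since $\cA(0,1)(0,\beta)=U\beta$, identity (\ref{key}) gives
\[
Ly+U\beta-g=\mathcal E\chi P^{-1}w_1-\cA(0,1)(0,w_2).
\]
Taking real parts, we obtain (\ref{solve}).

\emph{Correction of $X,\omega,\psi$.} Apply (\ref{solve}) to $g=-E$ and set
\[
\Delta\omega=(\Id+\tau\Lambda_1)^{-1}\beta,\qquad\Delta\psi=\tau\Delta\omega,\qquad\Delta X=y+\Phi_1\Delta\psi .
\]
This preserves (\ref{lock}). Since the $a_j$ are positive, $|\Delta\psi|\le C|\beta|$ uniformly in $\tau$. The linear part of the change in $E$ is
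\[
L\Delta X+U\Delta\omega+(MU)\Delta\psi=Ly+U\beta+E_1\Delta\psi .
\]
Hence the increments are $\lesssim e$, and the new error $E$ is $\lesssim ee'$.

\emph{Correction of $\Phi_j,\Lambda_j$.} Let $\tilde E_1$ be the error $E_1$ computed with the new $X,\omega,\psi$. Then $|\tilde E_1|\lesssim e$. Apply (\ref{solve}), still for the old tuple, to the columns of $-\tilde E_1$. Set $\Delta\Phi_1=y$ and $\Delta\Lambda_1=-\beta$. Replacing the old $L,U$ by the new ones changes $Ly+U\beta$ by $\lesssim e^2$. So the new $E_1$ is $\lesssim ee'$. Then correct $\Phi_2,\Lambda_2$ in the same way, using $E_2$ computed with all the previous updates.

In summary, in the norm $|\cdot|_{\rho-\delta}$, the tuple and the functions $U,A,B,W_3,W_4$ change by at most $C\delta^{-p}e$. The new errors are at most $C\delta^{-p}ee'$.

\emph{Iteration.} Start from the reference tuple, with $\omega_0$ replaced by $(2\pi\nu+\psi_0)/\tau$ and $f_0$ by $f$. For $\tau\ge1/r_0$, this tuple is $(\rho_0,e_0)$-admissible and has errors at most $e_0$, where $e_0=Cr_0$. Take $\delta_j=2^{-j-2}\rho_0$. If $r_0$ is small, induction bounds the errors after $j$ steps by $e_j=e_0^{(3/2)^j}$, as long as $\exp(-c\delta_jK)\le e_j$. The total change is at most $C\sum_j\delta_j^{-p}e_j=O(r_0)$, so all iterates are admissible.

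The stopping condition allows us to continue while $3^j\le c(r_0)K$. At the last step $(3/2)^j\ge c(r_0)K^{\ln(3/2)/\ln3}$. Since $\ln(3/2)/\ln3>1/3$, the final errors are below $e_\tau$ for large $\tau$. $\square$

\section{Stability of the reappearing tori}\label{sec:stab}

Fix a tuple $\Xi=\Xi_\nu$ from Lemma \ref{lem:newton}. We call a quantity \emph{negligible} if it is $O(\tau^Ce_\tau)$. Let $\|\cdot\|$ be the norm of $\mathcal X=C([-\tau,0],\mathbb{R}^n)$, and let $y_t\in\mathcal X$ be the segment of $y$ ending at time $t$. Put
\[
\mathbf X(\theta)=X(\theta+\omega\,\cdot),\qquad\mathbf U(\theta)=U(\theta+\omega\,\cdot),\qquad[\phi]_\theta=\min_{u\in\mathbb{R}^d}\|\phi-\mathbf U(\theta)u\| .
\]
Thus $[\phi]_\theta$ is the size of the component of $\phi$ normal to the approximate torus. By (\ref{emb}), $|u|\le C\|\mathbf U(\theta)u\|$.

\subsection{Linear stability}

Let $\Psi(t;\theta)$ be the evolution operator of
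\begin{equation}
y'(t)=A(\theta+\omega t)y(t)+B(\theta+\omega t)y(t-\tau).\label{var}
\end{equation}
Put $t_*=\tau^{20}$. We make no attempt to optimize the powers of $\tau$.

\begin{lemma}\label{lem:lin}
For all $\theta$ and $0\le t\le t_*$, both $\Psi(t;\theta)$ and the fundamental matrix of (\ref{var}) are bounded by $C\tau^{22}$. The difference $\Psi(t;\theta)\mathbf U(\theta)-\mathbf U(\theta+\omega t)$ is negligible, and
\[
[\Psi(t_*;\theta)\phi]_{\theta+\omega t_*}\le C\tau^{-2}\|\phi\|\quad\text{for all }\phi\in\mathcal X .
\]
\end{lemma}

\emph{Proof. Step 1: the resolvent.} Let $\Real\lambda\ge1/t_*$ and $z=e^{-\lambda\tau}$. By (\ref{lock}), $\zeta=1-e^{-s\tau}$ on every mode, so $|\zeta|\le\tau|s|$. By Lemma \ref{lem:P}, $\|\chi P^{-1}\|\le C\tau/|s|\le C\tau t_*$. Hence the last term in (\ref{key}) is negligible.

Lemma \ref{lem:inv} with $\rho=0$ and a Neumann series now give a right inverse of $L(\lambda,e^{-\lambda\tau})$. It has the form $g\mapsto Uu+h$, with $u=\chi P^{-1}w$ and $h=v+\Phi_1\zeta u+\Phi_2\zeta^2u$. Therefore
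\begin{equation}
\|su\|_0+\|h\|_0\le C\tau^2\|g\|_0,\qquad\|u\|_0\le C\tau t_*\|g\|_0 .\label{split}
\end{equation}
Right inverses can be continued locally in $\lambda$ by a Neumann series, so this decomposition can be chosen measurable in $\lambda$.

The operator $L(\lambda,e^{-\lambda\tau})$ is invertible for large $\Real\lambda$. Wherever it is invertible, its inverse obeys the uniform bound given by (\ref{split}). Invertibility thus propagates, in steps of fixed length, to the whole half-plane $\Real\lambda\ge1/t_*$. The inverse is bounded and holomorphic there.

\emph{Step 2: an integral estimate.} Let $y^\theta$ solve (\ref{var}) with initial data $a(\theta)\phi$, where $a$ is continuous, $\langle a^2\rangle=1$ and $\|\phi\|\le1$. Choose a smooth function $\vartheta$ that equals $0$ for $t\le0$ and $1$ for $t\ge1$. Then $\tilde y^\theta=\vartheta y^\theta$ solves (\ref{var}) with the forcing
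\[
g^\theta=\vartheta'y^\theta+(\vartheta(t)-\vartheta(t-\tau))\,B\,y^\theta(t-\tau).
\]
This forcing is supported in $[0,\tau+1]$ and bounded by $C|a(\theta)|$. The segments $y_t^\theta-\tilde y_t^\theta$ obey the same bound and vanish for $t\ge\tau+1$.

Define $\tilde y(t,\theta+\omega t)=\tilde y^\theta(t)$, and similarly $g$. Then
\[
(\partial_t+D_\omega)\tilde y=A\tilde y+M\tilde y(t-\tau)+g .
\]
The Laplace transform in $t$ turns this into the equation solved in Step 1. The Paley-Wiener and Plancherel theorems give $\tilde y=Uu+h$, where we may take $u$ and $h$ real. In the norm of $L^2(\mathbb{R}\times\Td)$ with weight $e^{-2t/t_*}$,
\begin{equation}
\|(\partial_t+D_\omega)u\|^2+\|h\|^2\le C\tau^5,\qquad\|u\|^2\le C\tau^3t_*^2 .\label{L2}
\end{equation}

We now work along the lines $t\mapsto(t,\theta+\omega t)$, and let a prime denote the derivative along them. Put $I_t=[t-2\tau-1,t]$. Any solution of (\ref{var}) with a forcing $\tilde g$ satisfies
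\begin{equation}
\|y_t\|^2\le C\int_{I_t}|y|^2+C\sup_{I_t}|\tilde g|^2,\label{sup}
\end{equation}
because $|y(t')|\le\int_{t'-1}^{t'}(|y|+|y'|)$.

Fix $t$ and apply (\ref{sup}) to the function
\[
t'\mapsto\tilde y(t')-U(\theta+\omega t')u(t)=h(t')+U(\theta+\omega t')\,(u(t')-u(t)).
\]
Its forcing is $g+O(e_\tau|u(t)|)$. We obtain
\[
[\tilde y_t]^2\le C\int_{I_t}\big(|h|^2+\tau^2|u'|^2\big)+C\sup_{I_t}|g|^2+Ce_\tau^2|u(t)|^2 .
\]
Integrate over $t\in[0,t_*]$ and over $\theta$, and use (\ref{L2}). Then let $a^2$ concentrate at a point. By continuity in $\theta$,
\begin{equation}
\int_0^{t_*}[\Psi(t;\theta)\phi]^2_{\theta+\omega t}\,dt\le C\tau^8\quad\text{for every }\theta .\label{datko}
\end{equation}

Applying (\ref{sup}) to $\tilde y$ itself gives in the same way $\|\Psi(t;\theta)\phi\|\le C\tau^2t_*$. Only the boundedness of $\phi$ was used, so this also covers the fundamental matrix. The columns of $U(\theta+\omega t)$ solve (\ref{var}) up to the forcing $\partial_\theta E$. Variation of constants now gives the claim about $\mathbf U$.

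\emph{Step 3: contraction.} Let $\mu(t)$ be the supremum of $[\Psi(t;\theta)\phi]_{\theta+\omega t}$ over $\theta$ and $\|\phi\|\le1$. The tangent directions are invariant up to negligible errors. So, for $0\le t'\le t\le t_*$ and $\|y_0\|\le1$,
\[
[y_t]\le\mu(t-t')\,[y_{t'}]+\text{negligible}.
\]
For $t\le1$ we have $\mu(t)\le C$. For $t\ge1$, square the inequality and average over $t'\in[t-1,t]$. By (\ref{datko}), $\mu(t)^2\le C\tau^8$ for all $t\le t_*$. Now take $t=t_*$ and average over $t'\in[0,t_*]$. This gives $\mu(t_*)^2\le C\tau^{16}/t_*=C\tau^{-4}$. $\square$

\subsection{Invariance and attraction}

Let $S_t$ be the semiflow of (\ref{dde}), and put $\varrho=2\tau^{-q}$, with $q$ to be chosen. Exponents denoted by $C$ below do not depend on $q$.

Let $\|v\|\le\varrho$. The deviation of the solution starting at $\mathbf X(\theta)+v$ from $X(\theta+\omega t)$ satisfies (\ref{var}) up to a quadratic term and the error $E$. For large $q$, Lemma \ref{lem:lin} and variation of constants \cite{HVL} show that this solution exists on $[0,t_*]$. On this interval
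\begin{equation}
\|S_t(\mathbf X(\theta)+v)-\mathbf X(\theta+\omega t)\|+\|DS_t(\mathbf X(\theta)+v)-\Psi(t;\theta)\|\le\tau^C(\|v\|+e_\tau).\label{nl}
\end{equation}

For $\phi$ near $\mathbf X(\Td)$, let $\Theta(\phi)$ be the angle $\theta$ that minimizes the $L^2(-t_1,0)$ distance from $\phi$ to $\mathbf X(\theta)$. By (\ref{emb}), $\Theta$ is defined on a tube whose radius is independent of $\tau$, and its first two derivatives are uniformly bounded. Put $\pi_\theta=D\Theta(\mathbf X(\theta))$. Then $\pi_\theta\mathbf U(\theta)=\Id$, and hence $\|\phi-\mathbf U(\theta)\pi_\theta\phi\|\le C[\phi]_\theta$.

On $\Td\times\{v\in\mathcal X:\|v\|\le\varrho\}$, define a map $(\theta,v)\mapsto(\bar\theta,\bar v)$ by
\[
\bar\theta=\Theta\big(S_{t_*}(\mathbf X(\theta)+v)\big),\qquad\bar v=S_{t_*}(\mathbf X(\theta)+v)-\mathbf X(\bar\theta).
\]
By (\ref{nl}), Lemma \ref{lem:lin} and the chain rule, $\bar v(\theta,0)$ is negligible and
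\[
\|\partial_\theta\bar\theta-\Id\|\le\epsilon,\qquad\|\partial_\theta\bar v\|\le\epsilon,\qquad\|\partial_v\bar\theta\|\le H,\qquad\|\partial_v\bar v\|\le C\tau^{-2}+\epsilon,
\]
where $\epsilon=\tau^C\varrho$ and $H=C\tau^{22}$. Fix $q$ so large that, for large $\tau$, we have $\epsilon+4\epsilon H\le1/4$ and $\|\partial_v\bar v\|\le1/4$. In particular, the map sends its domain into itself.

Consider graphs $v=\Gamma(\theta)$ with $\|\Gamma\|\le\varrho$ and Lipschitz constant at most $4\epsilon$. On such a graph, $\bar\theta$ differs from $\theta+\omega t_*$ by a function with Lipschitz constant at most $1/4$. So $\theta\mapsto\bar\theta$ is a homeomorphism of $\Td$. The image is again a graph $\bar\Gamma$, with Lipschitz constant at most $\frac43(\epsilon+\epsilon)\le4\epsilon$. For every point of the domain,
\begin{equation}
\|\bar v-\bar\Gamma(\bar\theta)\|\le(\tfrac14+4\epsilon H)\|v-\Gamma(\theta)\|\le\tfrac12\|v-\Gamma(\theta)\| .\label{attr}
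\end{equation}
Thus $\Gamma\mapsto\bar\Gamma$ is a contraction in the supremum norm. Its fixed point $\Gamma$ is negligible, since $\sup\|\Gamma\|\le\sup\|\bar v(\theta,0)\|+\frac14\sup\|\Gamma\|$.

Put $\mathcal T_\nu=\{\mathbf X(\theta)+\Gamma(\theta):\theta\in\Td\}$. Then $S_{t_*}\mathcal T_\nu=\mathcal T_\nu$. Every point of the graph is an image point, so $\Theta(\mathbf X(\theta)+\Gamma(\theta))=\theta$. Hence $\mathcal T_\nu$ is a Lipschitz embedded torus. By (\ref{attr}), it attracts the whole $\varrho$-tube exponentially under $S_{t_*}$.

For $0\le t\le t_*$, the set $S_t\mathcal T_\nu$ lies in this tube by (\ref{nl}), and $S_{t_*}$ maps it onto itself. By (\ref{attr}) it is contained in $\mathcal T_\nu$. So $\mathcal T_\nu$ is invariant under the semiflow. The bound on $DS_t$ in (\ref{nl}) controls the intermediate times and gives stability and exponential attraction in continuous time.

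\subsection{Distinct labels give disjoint tori}

Suppose that $\mathcal T_\nu$ and $\mathcal T_{\nu'}$ have a common point, with $\nu\ne\nu'$. By (\ref{nl}), the solution through it stays negligibly close to both $X_\nu(\theta+\omega_\nu t)$ and $X_{\nu'}(\theta'+\omega_{\nu'}t)$ for $-\tau\le t\le t_*$, with some $\theta,\theta'$. Both pairs $(X,\omega)$ are $O(r_0)$-close to $(X_0,\omega_0)$. For small $r_0$, (\ref{emb}) then forces $\theta+\omega_\nu t$ and $\theta'+\omega_{\nu'}t$ to stay within distance $1$ in $\Td$ for $0\le t\le t_*$.

However, $|\omega_\nu-\omega_{\nu'}|\ge(2\pi-2)/\tau$. One component of the difference of the angles therefore makes a full turn before time $2\tau$. This contradiction completes the proof of Theorem \ref{thm}. $\square$

\section{Weak delayed feedback}\label{sec:weak}

The assumptions are not restricted to tori that are close to products of limit cycles. Consider an analytic ordinary differential equation with a feedback of Pyragas type \cite{Pyragas},
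\begin{equation}
x'(t)=F(x(t))+\kappa\,G(x(t))\,\big(x(t-\tau)-x(t)\big).\label{pyr}
\end{equation}

\begin{corollary}
Let $x'=F(x)$ have an analytic solution $X_0(\omega_0t)$ that satisfies (H0) and (H2) with $\tau_0=0$, and let $Z$ be the matrix in (\ref{Z}). Let $G$ be an analytic gain matrix such that $\langle ZG(X_0)U\rangle$ has simple positive eigenvalues. Polynomial gains with this property always exist. Then, for every sufficiently small fixed $\kappa>0$, Theorem \ref{thm} applies to (\ref{pyr}). In particular, (\ref{pyr}) has at least $c(\kappa)\tau^d$ attracting $d$-tori for all large $\tau$.
\end{corollary}

\emph{Proof.} Here $L=D_{\omega_0}-F'(X_0)$ does not depend on $\kappa$, and $M=\kappa G(X_0)$. Also, $\zeta=1-z$ is a number. From (\ref{Z}) we get $ZU=\Id$ and $Z(\theta+\omega_0t)Y(t,\theta)=Z(\theta)$. The second identity implies $\langle ZLy\rangle=0$ for smooth $y$.

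By Section \ref{sec:cell}, equations (\ref{cell}) are solvable, with $\Phi_1,\Lambda_1$ proportional to $\kappa$ and $\Phi_2,\Lambda_2$ proportional to $\kappa^2$. Multiplying the first equation by $Z$ and averaging gives $\Lambda_1=\kappa\langle ZG(X_0)U\rangle$. So (H3) holds for small $\kappa$.

To check (H1), let $\Real\lambda\ge0$ and $|z|\le1$, with $(\lambda,z)$ not neutral. Since $\Real\zeta\ge|\zeta|^2/2$,
\[
\|(s+\zeta\Lambda_1)^{-1}\|\le C/(\Real\lambda+\kappa|\zeta|^2).
\]
Put $u=(s+\zeta\Lambda_1)^{-1}Zg$ and $y=(U+\zeta\Phi_1)u+\mathcal V(\lambda)g$. By (\ref{leib}), and by (\ref{res}) with $N=U$,
\[
L(\lambda,z)y=g+\zeta\Phi_1Zg+\zeta M\mathcal V(\lambda)g+\zeta^2(M\Phi_1-\Phi_1\Lambda_1)u .
\]
The last three terms are $O(\kappa\|g\|_0)$, uniformly in $\lambda$ and $z$. For small $\kappa$, the operator $L(\lambda,z)$ therefore has locally bounded right inverses on the connected set of points that are not neutral. It is invertible for large $\Real\lambda$, and hence on this whole set.

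Finally, $X_0$ is injective, by (H0) and uniqueness for the ordinary differential equation. We can thus choose a polynomial $G$ for which $G(X_0)$ is uniformly close to $U\operatorname{diag}(1,\dots,d)Z$. Then $\langle ZG(X_0)U\rangle$ is a real matrix close to $\operatorname{diag}(1,\dots,d)$, and its eigenvalues are simple and positive. $\square$

\section{Conclusions}

For analytic systems with one delay we have proved the following.
\begin{itemize}
\item A $d$-torus satisfying (H0)--(H3) at one delay reappears, in slightly deformed copies, at all large delays.
\item The number of attracting copies is at least (\ref{count}). The linear law for periodic solutions is the case $d=1$.
\item The stability of the copies follows from conditions on the original torus, which do not involve the large delay.
\item The growth $\tau^d$ holds on open sets of systems, so it does not depend on symmetry.
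\item A suitable weak delayed feedback produces this growth from any linearly attracting analytic Diophantine torus of an ordinary differential equation.
\end{itemize}
The bound (\ref{count}) is a lower bound, and other attractors may coexist with these tori. By (\ref{nl}), the motion on each torus follows a rigid rotation, up to an error $\exp(-\tau^\alpha)$, for times up to $\tau^{20}$. We do not claim that it is exactly quasi-periodic, since locking at resonances of very high order is not excluded.

\end{document}
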